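\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{On the Capacity of the AWGN Multiway\\ Relay Channel with Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $L$ users who exchange all their messages through one Gaussian relay, and who may adapt their transmissions to what they have received. For large networks in which the users' powers differ by a bounded factor, and so do their rates, the capacity region is determined to within a vanishing fraction of a decibel in user power, with no loss in relay power. The result holds for every relay power, and uniformly in the SNR provided that the total user power is large. With equal rates and a fixed user power $P$, the capacity equals the downlink cut-set bound up to relay power $(1+o(1))PL\ln L$, and not beyond. Without adaptation this threshold is below $PL$. When the relay power is $LP$, the exact capacity is obtained for all $L\ge6$ and $LP\ge142$. The coding strategy runs a linear feedback code on a lattice, so that the feedback takes up no downlink rate beyond that of the messages.
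\end{abstract}

\section{Introduction}

In the additive white Gaussian noise (AWGN) multiway relay channel (MWRC), $L$ users who cannot hear one another must each learn all the other messages through a relay. Ong, Kellett, and Johnson~\cite{okj} found the equal-rate capacity when the relay is weak. We ask what the capacity is for an arbitrary relay power, and how much the users gain by listening to the relay while they transmit. We answer both questions for large networks.

\subsection{Main Results}
Rates are in nats. Let user $i$ have power $P_i$ and rate $R_i$, let $C_i$ be the capacity of its downlink, and let $R_\cL$ be the sum rate. Put $\omega(r)\triangleq1-e^{-2r}$ and
\begin{equation}
\Psi(\bs R)\triangleq\max_{0\le\delta\le\min_iR_i}
\frac{\sum_{i=1}^L\sqrt{P_i\,\omega(R_i-\delta)}}{2\sinh(R_\cL-\delta)}.\label{eq:psi}
\end{equation}
We show that every nonzero achievable rate tuple satisfies $\Psi(\bs R)\ge1$, in addition to the downlink cut-set bounds
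\begin{equation}
R_\cL-R_i\le C_i\quad\text{for all users }i.\label{eq:down}
\end{equation}
Our main result, Theorem~\ref{thm:main}, is that \eqref{eq:down} and $\Psi(\bs R)\ge1+\epsilon$ are sufficient when $L$ and $\sum_iP_i$ are large and the ratios $P_i/P_j$ and $R_i/R_j$ are bounded.

For the equal-rate capacity $C$ with user power $P$, relay power $P_0$, and unit noise variances, we obtain the following:
\begin{enumerate}
\item For fixed $P>0$ and $L\to\infty$, uniformly in $P_0$,
\begin{equation}
(L-1)C=\tfrac12\ln\big(1+\min\{P_0,PL\ln L\}\big)+o(1).\label{eq:law}
\end{equation}
The error term is zero if $P_0\le(1-\epsilon)PL\ln L$ and $L$ is large.
\item If $P_0=LP$, $L\ge6$, and $LP\ge142$, then $C=\frac{1}{2(L-1)}\ln(1+LP)$. The case $P_0=LP$ was left open in~\cite{okj}.
\item For every $L\ge3$ and every $P$ up to a threshold of order $2^L/L^2$, we find the exact limit of $C$ as $P_0\to\infty$.
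\end{enumerate}

\subsection{Related Work}
G\"und\"uz et al.~\cite{gygp} introduced the MWRC with \emph{restricted} encoders, whose signals depend on the messages alone. Such encoders satisfy
\begin{equation}
(L-1)R\le\tfrac12\ln\big(1+(L-1)P\big).\label{eq:restricted}
\end{equation}
Ong et al.~\cite{okj} allowed unrestricted encoders. Using decoding at the relay and lattice relaying~\cite{wilson,nazer}, they met the downlink bound for $P_0\le\max\{\frac{LP-1}{2},(1+LP)^{1-1/L}-1\}$. Their strategies are not adaptive. For fixed $P$ and a strong relay, their bounds on $(L-1)C$ grow like $\frac12\ln L$ and $\ln L$, a factor of two apart. Adaptation is known to help in some other multiway channels~\cite{chaaban}.

With noiseless feedback, the senders of a Gaussian multiple-access channel (MAC) can correlate their signals by codes of the Schalkwijk--Kailath type~\cite{sk,ozarow,kramer02,awkj}. Kramer's code~\cite{kramer02} is sum-rate optimal for equal powers. This was proved by Sula et al.~\cite{sgk} through dependence balance~\cite{hw}, and the resulting power gain is unbounded in the number of senders~\cite{kramer21}. Our upper bound is in the same spirit. It allows unequal powers and a relay that does not decode, and its proof uses transport to a Gaussian variable, a device familiar from~\cite{rioul}.

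The obstacle to using these codes in the MWRC is that the feedback must share a noisy downlink with the messages. If the relay describes its received signal, it also describes its own noise, and the downlink bound is lost. Noisy feedback has been treated for the two-sender MAC~\cite{lw} and, with modulo operations, for one sender~\cite{bys}. Here the users round their feedback-coded signals at random to a lattice. The relay then removes its noise by decoding the sum, and the rounding errors carry a second layer of information. Gaussian rounding to a lattice comes from~\cite{peikert,ling,cdl}, and the downlink code is Tuncel's~\cite{tuncel}.

\subsection{Organization}
Section~\ref{sec:model} fixes the model. Sections~\ref{sec:upper} and~\ref{sec:lower} give upper and lower bounds that hold for any number of users. They are matched in Section~\ref{sec:capacity}, and Section~\ref{sec:conclusion} lists what remains open. Two lemmas are proved in the appendices.

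\section{Channel Model}\label{sec:model}
The users are $\cL=\{1,\dotsc,L\}$, where $L\ge2$, and the relay is node $0$. The channel has two parts:
\begin{enumerate}
\item the uplink, $Y_0=\sum_{i\in\cL}X_i+N_0$;
\item the downlink, $Y_i=X_0+N_i$ for $i\in\cL$.
\end{enumerate}
The noises are zero-mean Gaussian and independent across nodes and time. The variance of $N_0$ is one, and that of $N_i$ is $\sigma_i^2$.

User $i$ has a message $W_i$, uniform on a set of size $e^{nR_i}$, and the messages are independent. At time $t$, each node sends a function of its message, if it has one, and of what it received before time $t$. Node $j$ obeys $\frac1n\sum_{t=1}^n\E X_j^2[t]\le P_j$, where $P_j>0$. After $n$ channel uses, each user estimates all other messages from its own message and its received signals. A tuple $\bs R$ is \emph{achievable} if the probability that some estimate is wrong can be made to vanish as $n\to\infty$. The capacity region $\cC$ is the closure of the set of achievable tuples.

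We write $C_i\triangleq\frac12\ln(1+P_0/\sigma_i^2)$. A set subscript denotes a sum for numbers, as in $R_\cA=\sum_{i\in\cA}R_i$, and a tuple for random variables. A family of positive numbers is \emph{$\kappa$-balanced} if the ratio of any two is at most $\kappa$.

The MWRC is \emph{symmetrical} if $P_i=P$ and $\sigma_i^2=1$ for all users. Its \emph{equal-rate capacity} is $C\triangleq\max\{R:(R,\dotsc,R)\in\cC\}$.

\section{An Upper Bound to the Capacity}\label{sec:upper}

The following lemma says that the users' signals can add coherently only to the extent that the relay learns about each of them.

\begin{lemma}\label{lem:sinh}
Let $X_1,\dotsc,X_L$ take finitely many values, and let $Y=\sum_iX_i+N$, where $N$ is an independent standard Gaussian variable. Then
\begin{equation}
2\sinh I(X_\cL;Y)\le\sum_{i\in\cL}\sqrt{\E[X_i^2]\;\omega\big(I(X_i;Y)\big)}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
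Let $X=\sum_iX_i$. Let $\Phi$ and $\varphi$ be the standard Gaussian distribution function and density, and put $u(y)=\Phi^{-1}(\E\,\Phi(y-X))$. Then $u$ is smooth and strictly increasing, and $G=u(Y)$ is standard Gaussian. The function $\varphi\circ\Phi^{-1}$ has derivative $-\Phi^{-1}$ and is therefore concave. So
\[
\varphi(u(y))\ge\E\,\varphi(y-X)=\varphi(u(y))\,u'(y).
\]
Hence $\ell\triangleq-\ln u'(Y)\ge0$. A change of variables gives $\E\ell=h(Y)-h(G)=I(X_\cL;Y)$.

Gaussian integration by parts, once in $G$ and once in $N$, gives
\[
\E[GY]=\E[(u^{-1})'(G)]=\E e^{\ell},\qquad\E[GN]=\E e^{-\ell}.
\]
Since $\sinh$ is convex on $[0,\infty)$,
\begin{equation}
\sum_i\E[GX_i]=2\,\E\sinh\ell\ge2\sinh I(X_\cL;Y).\label{eq:stein}
\end{equation}
Finally, for every real $c$,
\[
I(X_i;Y)=h(G)-h(G|X_i)\ge-\tfrac12\ln\E(G-cX_i)^2.
\]
Optimizing over $c$ gives $(\E[GX_i])^2\le\E[X_i^2]\,\omega(I(X_i;Y))$, which we substitute into \eqref{eq:stein}.
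\end{IEEEproof}

\begin{theorem}\label{thm:upper}
Consider an AWGN MWRC. Every nonzero $\bs R\in\cC$ satisfies \eqref{eq:down} and $\Psi(\bs R)\ge1$.
\end{theorem}

\begin{IEEEproof}
Condition \eqref{eq:down} is the cut-set bound~\cite{ek} for the cut around user $i$. For the other condition, take codes with vanishing error probability. Let $\cF_t$ consist of $Y_0[1],\dotsc,Y_0[t-1]$ and all the downlink noises. Then $X_i[t]$ is a function of $(W_i,\cF_t)$, and $N_0[t]$ is independent of $(W_\cL,\cF_t)$. Define $\delta_n=\frac1nH(W_\cL|\cF_{n+1})$.

User $i$'s estimates are functions of $(W_i,\cF_{n+1})$. So Fano's inequality gives $H(W_\cL|W_i,\cF_{n+1})\le n\epsilon_n$ with $\epsilon_n\to0$, and hence
\[
nR_i\ge H(W_i|\cF_{n+1})\ge n(\delta_n-\epsilon_n).
\]
By the chain rule and data processing,
\begin{subequations}
\begin{align}
\frac1n\sum_tI(X_\cL[t];Y_0[t]\,|\,\cF_t)&=R_\cL-\delta_n,\\
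\frac1n\sum_tI(X_i[t];Y_0[t]\,|\,\cF_t)&\le R_i-\delta_n+\epsilon_n.
\end{align}
\end{subequations}
Apply Lemma~\ref{lem:sinh} for each $t$ and each value of $\cF_t$, and average. The function $(x,r)\mapsto\sqrt{x\,\omega(r)}$ is increasing and jointly concave, and $\sinh$ is convex on $[0,\infty)$. Therefore
\[
2\sinh(R_\cL-\delta_n)\le\sum_i\sqrt{P_i\,\omega(R_i-\delta_n+\epsilon_n)}.
\]
Along a subsequence, $\delta_n$ converges to some $\delta\in[0,\min_iR_i]$, so $\Psi(\bs R)\ge1$. The same compactness argument extends this to the closure $\cC$.
\end{IEEEproof}

We now evaluate the bound for equal rates and $L\ge3$. Let $R_\text{FB}$ be the positive root of
\begin{equation}
4\sinh^2(LR)/\omega(R)=L^2P,\label{eq:fb}
\end{equation}
whose left side increases from $0$ to $\infty$. Let $x_L$ be the root of $x+x^{1-L}=2$ in $(1,2)$, and put $P^*(L)\triangleq4(x_L^{L-1}-1)/L^2$. Define the uplink bound
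\[
R_\text{UL}\triangleq\begin{cases}R_\text{FB},&P\le P^*(L),\\
\frac1{2(L-1)}\ln\big(1+\frac{L^2P}{4}\big),&P>P^*(L).\end{cases}
\]

\begin{corollary}\label{cor:upper}
Consider a symmetrical AWGN MWRC with $L\ge3$. Then $\Psi(R_\text{UL},\dotsc,R_\text{UL})=1$, and
\[
C\le\min\Big\{R_\text{UL},\ \tfrac1{2(L-1)}\ln(1+P_0)\Big\}.
\]
\end{corollary}

\begin{IEEEproof}
With $s=e^{2(L-1)R}$ and $y=e^{2(R-\delta)}$,
\[
\frac{L^2P}{\Psi(R,\dotsc,R)^2}=\min_{1<y\le e^{2R}}\frac{\big(s-1+s(y-1)\big)^2}{s(y-1)}.
\]
The fraction decreases until $y=2-1/s$, where it takes its least value $4(s-1)$. So the minimum is the left side of \eqref{eq:fb} if $e^{2R}\le x_L$, and is $4(s-1)$ otherwise. This is a strictly increasing function of $R$, and it equals $L^2P$ at $R=R_\text{UL}$.
\end{IEEEproof}

\begin{remark}
Writing $e^{2LR}=1+LP\phi$ turns \eqref{eq:fb} into $(1+LP\phi)^{L-1}=(1+P\phi(L-\phi))^L$. So $LR_\text{FB}$ is the feedback sum capacity of the symmetrical MAC~\cite{kramer02,sgk}. Also, $P^*(L)\sim2^{L+1}/L^2$. For example, $P^*(20)$ is about $37$~dB.
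\end{remark}

\section{Lower Bounds to the Capacity}\label{sec:lower}

\subsection{Complete-Decode-Forward}
If the relay decodes every message, we have the following~\cite[Proposition 2]{gygp}:

\begin{proposition}\label{prop:cdf}
Consider an AWGN MWRC. If \eqref{eq:down} holds and $R_\cA\le\frac12\ln(1+P_\cA)$ for all $\cA\subseteq\cL$, then $\bs R\in\cC$.
\end{proposition}

\subsection{Functional-Decode-Forward with Feedback}

We first separate the design of the uplink from that of the downlink. A \emph{protocol} has $m$ rounds of $n$ uplink uses each. It uses a public random variable $Q$ and private random variables $V_1,\dotsc,V_L$, all independent. In round $t$, user $i$ sends a function of $(Q,V_i,M_1,\dotsc,M_{t-1})$. The relay then computes a discrete output $M_t$ from $Q$ and its received signals. Thus a protocol assumes that the outputs $M=(M_1,\dotsc,M_m)$ reach the users for free. The next lemma gives the actual cost of delivering them.

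\begin{lemma}\label{lem:protocol}
Consider a protocol with $H(M|Q)<\infty$ in which each user $i$ has average power less than $P_i$. Then $\bs R\in\cC$ if, for all nonempty $\cA\subsetneq\cL$ and all $i\in\cL$,
\begin{subequations}
\begin{align}
R_\cA&<\tfrac1{mn}I(V_\cA;M|V_{\cA^c},Q),\label{eq:p-up}\\
R_\cL-R_i&<C_i-\tfrac1{mn}H(M|V_\cL,Q).\label{eq:p-down}
\end{align}
\end{subequations}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:protocol}. For related one-round results, see \cite[Theorem 1]{gygp} and~\cite{oj}.
\end{IEEEproof}

Our strategy makes the last term of \eqref{eq:p-down} vanish. Its parameters, which we call a \emph{mode}, are as follows:
\begin{enumerate}
\item a set $\cK$ of $K$ active users, and a number $p>2e$;
\item disjoint finite sets $\Omega_i\subset\{z\in\mathbb C:0<|z|<1\}$ for $i\in\cK$, possibly empty;
\item polynomials $h_i(z)=\sum_{k\ge1}h_{i,k}z^k$ for $i\in\cK$, with $h_i=1$ on $\Omega_i$ and $h_i=0$ on $\Omega_j$ for $j\ne i$.
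\end{enumerate}
For a polynomial, $\|\cdot\|$ is the Euclidean norm of its coefficients. For active users, define
\begin{equation}
\rho_i\triangleq\sum_{z\in\Omega_i}\ln\frac1{|z|},\qquad
\Pi_i\triangleq p\big(1+K\|h_i\|^2\big),
\end{equation}
and let $\Pi_i=0$ for the others. For $\cA\subseteq\cL$, define
\begin{equation}
g(\cA)\triangleq\rho_{\cA\cap\cK}+\tfrac12\ln\big(|\cA\cap\cK|\,p\big),
\end{equation}
with $g(\cA)=0$ if $\cA\cap\cK=\varnothing$.

\begin{theorem}\label{thm:lower}
Consider an AWGN MWRC and a random choice among finitely many modes. Suppose that each user $i$ is active with positive probability and has $\E\,\Pi_i<P_i$. If \eqref{eq:down} holds and
\begin{equation}
R_\cA\le\E\,g(\cA)\quad\text{for all }\cA\subsetneq\cL,\label{eq:lower}
\end{equation}
then $\bs R\in\cC$.
\end{theorem}

\begin{IEEEproof}
We construct a protocol in which the mode is part of $Q$, and analyze one mode at a time. Let $n$ be even, and identify $\mathbb R^n$ with $\mathbb C^{n/2}$. Let $\varphi_s$ be the density of $\mathcal N(0,sI_n)$. Limits are taken as $n\to\infty$ with $m$ fixed.

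\emph{Lattice:}
Let $s_0>e$ be half the smallest $p$ among the modes, and fix $\mu>1$ with $e\mu^2<s_0$. We use lattices $\Lambda\subset\mathbb R^n$ of covolume $v=(2\pi e\mu^2)^{n/2}$ with two properties:
\begin{enumerate}
\item[(a)] the lattice point nearest to $\bs N\sim\mathcal N(0,I_n)$ is zero with probability $1-o(1)$;
\item[(b)] $v\sum_{\bs\lambda\in\Lambda}\varphi_s(\bs x+\bs\lambda)=1+o(1)$, uniformly in $\bs x$ and $s\ge s_0$.
\end{enumerate}
To see that they exist, draw $\Lambda$ from the invariant probability measure on lattices of covolume $v$. Siegel's theorem~\cite{siegel} states that $\E\sum_{\bs\lambda\ne0}f(\bs\lambda)=v^{-1}\int f$ for $f\ge0$. So the mean failure probability in (a) is at most $\Pr\{\|\bs N\|^2>n\mu\}$ plus $v^{-1}$ times the volume of a ball of radius $\sqrt{n\mu}$. This is at most $o(1)+\mu^{-n/2}$. By Poisson summation, the error in (b) is at most the sum of $e^{-2\pi^2s_0\|\bs y\|^2}$ over the nonzero points $\bs y$ of the dual lattice. The dual lattice also has the invariant distribution, with covolume $1/v$, so this sum has mean $(e\mu^2/s_0)^{n/2}\to0$.

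\emph{Uplink:}
The variable $Q$ also contains independent dithers $\bs D_i[t]$, uniform on a fundamental cell of $\Lambda$. The variable $V_i$ contains independent vectors $\bs\Theta_z\sim\mathcal N(0,I_n)$ for $z\in\Omega_i$, and fresh randomness for the draw in each round below. All nodes maintain a sequence $\bs S[t]$, which is zero for $t\le0$. Define
\[
\bs U_i[t]=\sum_{z\in\Omega_i}z^{-t}\bs\Theta_z,\qquad
\hat{\bs U}_i[t]=\sum_{k\ge1}h_{i,k}\bs S[t-k].
\]
In round $t$, each active user $i$ draws its signal $\bs X_i[t]$ from the coset $\Lambda+\bs D_i[t]$. The point $\bs x$ has probability proportional to $\varphi_p(\bs x-\bs U_i[t]+\hat{\bs U}_i[t])$. The relay's output $M_t$ is the lattice point nearest to $\bs Y_0[t]-\sum_{i\in\cK}\bs D_i[t]$. All nodes then set
\[
\bs S[t]=M_t+\sum_{i\in\cK}\big(\bs D_i[t]+\hat{\bs U}_i[t]\big).
\]

Let $\bs Z_i[t]=\bs X_i[t]-\bs U_i[t]+\hat{\bs U}_i[t]$ be the rounding error, and let $\bs E[t]$ be the lattice point nearest to $\bs N_0[t]$. Then
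\begin{equation}
\bs S[t]=\sum_{i\in\cK}\big(\bs U_i[t]+\bs Z_i[t]\big)+\bs E[t].\label{eq:S}
\end{equation}
Because of the dither, the coset of $\bs Z_i[t]$ is uniform and independent of the past. So the $\bs Z_i[t]$ are i.i.d.\ and independent of all $\bs\Theta_z$ and all noises. Their density is $\varphi_p(\bs x)/(v\sum_{\bs\lambda}\varphi_p(\bs x+\bs\lambda))$. It is even, and (b) gives $\E\|\bs Z_i[t]\|^2=np+o(n)$. Since $\|\bs E[t]\|\le2\|\bs N_0[t]\|$, property (a) and the Cauchy--Schwarz inequality give $\E\|\bs E[t]\|^2=o(n)$.

\emph{Transmitted Power:}
Once $t$ exceeds the degree of $h_i$, the vector $\bs\Theta_z$ has coefficient $z^{-t}h_i(z)$ in $\hat{\bs U}_i[t]$. These terms cancel $\bs U_i[t]$, leaving
\[
\bs X_i[t]=\bs Z_i[t]-\sum_{k\ge1}h_{i,k}\Big(\bs E[t-k]+\sum_{j\in\cK}\bs Z_j[t-k]\Big).
\]
Thus $\E\|\bs X_i[t]\|^2=n\Pi_i+o(n)$. The earlier rounds use energy $O(n)$, with a constant independent of $m$. So the average power is at most $\Pi_i+O(1/m)+o(1)$.

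\emph{Downlink:}
Given $V_\cL$ and $Q$, the outputs are determined by $\bs E[1],\dotsc,\bs E[m]$. Conditioning on whether $\bs E[t]=0$ and applying Gibbs' inequality, we get
\begin{align*}
H(\bs E[t])\le{}&\ln2+\frac{\E\|\bs E[t]\|^2}{2p}\\
&+\Pr\{\bs E[t]\ne0\}\ln\sum_{\bs\lambda\in\Lambda}e^{-\|\bs\lambda\|^2/(2p)}.
\end{align*}
The last logarithm is $O(n)$ by (b). Hence
\begin{equation}
H(M|V_\cL,Q)=o(n).\label{eq:clean}
\end{equation}
Also $H(M)<\infty$, because each $M_t$ is a lattice point with finite second moment.

\emph{Decoding of Other Users' Messages:}
Inactive users do not affect $M$, so it suffices to consider $\cA\subseteq\cK$ with $a=|\cA|\ge1$. Let $\mathcal G$ consist of $Q$, $V_{\cA^c}$, and $\bs E[1],\dotsc,\bs E[m]$. By \eqref{eq:S},
\[
\bs S_\cA[t]\triangleq\sum_{i\in\cA}\big(\bs U_i[t]+\bs Z_i[t]\big)
\]
is a function of $\mathcal G$ and $M_1,\dotsc,M_t$.

Condition on $\mathcal G$, on all $\bs\Theta_z$, and on the earlier outputs. The $\bs Z_i[t]$ for $i\in\cA$ are then independent, each lies in a fixed coset of $\Lambda$, and $M_t$ is a fixed translate of their sum. By (b), each has probability mass function at most $(1+o(1))v\varphi_p$. For $s\ge p$,
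\[
\varphi_s(\bs x)\varphi_p(\bs y-\bs x)=\varphi_{s+p}(\bs y)\,\varphi_{\frac{sp}{s+p}}\Big(\bs x-\frac{s\bs y}{s+p}\Big),
\]
and $\frac{sp}{s+p}\ge s_0$. Summing over $\bs x$ in a coset and using (b) repeatedly, we find that $\sum_{i\in\cA}\bs Z_i[t]$ has probability mass function at most $(1+o(1))v\varphi_{ap}$.

Multiply these bounds over the rounds, and average over $\bs\Theta_z$ for $z\in\Omega\triangleq\bigcup_{i\in\cA}\Omega_i$. These vectors are independent of $\mathcal G$. We obtain
\begin{equation}
\Pr(M|\mathcal G)\le(1+o(1))\,v^m\,\psi(\bs S_\cA[1],\dotsc,\bs S_\cA[m]),\label{eq:pmf}
\end{equation}
where $\psi$ is the density that $\bs S_\cA$ would have if the $\bs Z_i[t]$ were $\mathcal N(0,pI_n)$.

Let $\Gamma$ be the $m\times|\Omega|$ matrix with entries $z^{-t}$, and let $\Sigma=apI_m+\Gamma\Gamma^*$. Then
\[
-\ln\psi=\frac n2\ln\det(2\pi\Sigma)+\frac12\sum_{t,t'}(\Sigma^{-1})_{tt'}\bs S_\cA[t]^*\bs S_\cA[t'].
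\]
Since $\E\,\bs S_\cA[t]^*\bs S_\cA[t']=n\Sigma_{t't}+o(n)$, the last term has mean $mn/2+o(n)$. So \eqref{eq:clean} and \eqref{eq:pmf} give
\begin{align*}
I(V_\cA;M|V_{\cA^c},Q)&\ge H(M|\mathcal G)-o(n)\\
&\ge\frac n2\ln\det\Sigma-mn\ln\mu-o(n).
\end{align*}
For $m\ge|\Omega|$, the last $|\Omega|$ rows of $\Gamma$ form a fixed nonsingular Vandermonde matrix whose columns are scaled by $z^{-m}$. Hence, for any fixed $\nu>0$,
\begin{equation}
\ln\det(I+\Gamma^*\Gamma/\nu)\ge2m\rho_\cA-O(1).\label{eq:vander}
\end{equation}
Taking $\nu=ap$, we conclude that
\[
\tfrac1{mn}I(V_\cA;M|V_{\cA^c},Q)\ge g(\cA)-\ln\mu-O(1/m)-o(1).
\]

Now average over the modes. Given $\theta<1$, choose $\mu$ close to one, then $m$ large, and then $n$ large. Lemma~\ref{lem:protocol} shows that $\theta\bs R\in\cC$, and $\cC$ is closed.
\end{IEEEproof}

\begin{remark}
The feedback code supplies the term $\rho_\cA$ in $g(\cA)$, and the rounding errors supply the logarithmic term. The rounding errors do not add coherently. However, their power $p$ can be a negligible part of $\Pi_i$.
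\end{remark}

For equal rates, we place the points $z$ evenly on a circle, as in Kramer's code~\cite{kramer02,awkj}.

\begin{corollary}\label{cor:lower}
Consider a symmetrical AWGN MWRC. Let $2\le K\le L$, $\rho>0$, and $p>2e$ satisfy
\begin{equation}
p\Big(K+\frac{4\sinh^2(K\rho)}{\omega(\rho)}\Big)<LP.\label{eq:ring-power}
\end{equation}
Then
\[
C\ge\frac{\ln\min\big\{(K-1)p\,e^{2(K-1)\rho},\ 1+P_0\big\}}{2(L-1)}.
\]
\end{corollary}

\begin{IEEEproof}
Choose $\cK$ uniformly among the sets of size $K$. Let $\zeta=e^{-K\rho}$, assign the $K$ roots $a_i$ of $a^K=\zeta$ to the active users, and put
\[
\Omega_i=\{a_i\},\qquad h_i(z)=q(z^K)\,\frac1K\sum_{k=1}^K(z/a_i)^k,
\]
where $q(u)=\sum_{l=0}^d(\zeta u)^l\big/\sum_{l=0}^d\zeta^{2l}$. Since $q(\zeta)=1$, this is a mode, and $\rho_i=\rho$. As $d\to\infty$, $\|q\|^2\to1-\zeta^2$, and so
\begin{equation}
\|h_i\|^2=\|q\|^2\,\frac{\zeta^{-2}-1}{K^2\omega(\rho)}\to\frac{4\sinh^2(K\rho)}{K^2\omega(\rho)}.\label{eq:ring}
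\end{equation}
By \eqref{eq:ring-power}, $\E\,\Pi_i<P$ for large $d$.

Since $p\ge2$, $g(\cA)$ is a concave function of $|\cA\cap\cK|$ that vanishes at zero. So $\E g$ is submodular. It depends only on $|\cA|$, and therefore $\E g(\cA)/|\cA|$ is nonincreasing in $|\cA|$. It suffices to check \eqref{eq:lower} for $|\cA|=L-1$, and there $|\cA\cap\cK|\ge K-1$.
\end{IEEEproof}

\section{The Capacity}\label{sec:capacity}

We now show that the two bounds meet in large networks.

\begin{theorem}\label{thm:main}
For every $\kappa\ge1$ and $\epsilon>0$, there is an $L_0$ with the following property. Consider an AWGN MWRC with $L\ge L_0$ users, $\kappa$-balanced user powers with $P_\cL\ge L_0$, and arbitrary $P_0$ and $\sigma_i^2$. Let $\bs R$ be $\kappa$-balanced.
\begin{enumerate}
\item If $\Psi(\bs R)<1$, then $\bs R\notin\cC$.
\item If $\Psi(\bs R)\ge1+\epsilon$, then $\bs R\in\cC$ if and only if \eqref{eq:down} holds.
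\end{enumerate}
\end{theorem}

\begin{remark}
Multiplying the user powers by $(1+\epsilon)^2$ multiplies $\Psi$ by $1+\epsilon$. So every $\kappa$-balanced tuple allowed by Theorem~\ref{thm:upper} becomes achievable after this increase, with the relay power unchanged.
\end{remark}

The proof needs modes that combine unequal signals coherently. They are provided by the next lemma.

\begin{lemma}\label{lem:design}
For every $\kappa\ge1$ and $\epsilon>0$, the following holds for all sufficiently large $K$. Let a set $\cK$ of $K$ users have $\kappa$-balanced powers and $\kappa$-balanced rates, with $R_\cK\ge\sqrt K$. Suppose that some $\delta\in[0,\min_{i\in\cK}R_i]$ satisfies
\begin{equation}
\sum_{i\in\cK}\sqrt{P_i\,\omega(R_i-\delta)}\ge(1+\epsilon)e^{R_\cK-\delta}.\label{eq:design}
\end{equation}
Then there is a mode with active set $\cK$ such that $\Pi_i<P_i$ for all $i\in\cK$, and $g(\cA)\ge R_\cA$ for all $\cA\subsetneq\cK$. If $\delta=0$, then also $g(\cK)\ge R_\cK$.
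\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:design}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:upper}, only achievability remains. Assume \eqref{eq:down} and $\Psi(\bs R)\ge1+\epsilon$, and let $\delta$ attain the maximum in \eqref{eq:psi}. We choose a large constant $R^*$ depending on $\kappa$ and $\epsilon$, and then a large $L_0$.

First suppose that $R_\cL\le R^*$. By concavity and balance,
\[
\ln(1+P_\cA)\ge\frac{P_\cA}{P_\cL}\ln(1+P_\cL)\ge\frac{R_\cA}{\kappa^2R^*}\ln(1+L_0)\ge2R_\cA.
\]
So Proposition~\ref{prop:cdf} applies.

Next suppose that $R_\cL>R^*$ and $L\le R_\cL^2$. Since $R_\cL-\delta\ge R^*/2$ is large, \eqref{eq:design} holds for $\cK=\cL$, with $\epsilon/2$ in place of $\epsilon$. Lemma~\ref{lem:design} and Theorem~\ref{thm:lower} give $\bs R\in\cC$.

Finally, suppose that $R_\cL>R^*$ and $L>R_\cL^2$. Here the users take turns, and $o(1)$ refers to $R_\cL\to\infty$. Since $\delta\le R_\cL/L=o(1)$ and $\omega(r)\le2r$,
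\begin{equation}
\sum_{i\in\cL}\sqrt{2P_iR_i}\ge(1+\epsilon-o(1))e^{R_\cL}.\label{eq:small}
\end{equation}
Fix $\eta\in(0,1)$ with $(1+\epsilon)(1-\eta)^2>1+\epsilon/2$. Call two users \emph{similar} if their powers and rates agree after being rounded down to integer powers of $1-\eta$. The number of similarity classes is bounded in terms of $\kappa$ and $\eta$.

List the users class by class, and deal them cyclically into $D=\lceil L/R_\cL^{3/2}\rceil$ sets. Each set $\cK$ has $K\sim R_\cL^{3/2}$ users, and contains a fraction $1/D$ of each class, up to one user. Hence
\begin{align*}
\theta_\cK\triangleq\frac{R_\cK}{R_\cL}&\le\frac{1+o(1)}{(1-\eta)D},\\
\sum_{i\in\cK}\sqrt{P_iR_i}&\ge\frac{1-\eta-o(1)}{D}\sum_{i\in\cL}\sqrt{P_iR_i}.
\end{align*}
For $i\in\cK$, put $P_i'=P_i/\theta_\cK$ and $R_i'=R_i/\theta_\cK$. Then $R_\cK'=R_\cL\ge\sqrt K$. Also $R_i'\le\kappa R_\cL/K=o(1)$, so that $\omega(R_i')\sim2R_i'$. With \eqref{eq:small}, this gives
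\[
\sum_{i\in\cK}\sqrt{P_i'\,\omega(R_i')}\ge(1+\epsilon/2)e^{R_\cK'}.
\]
Lemma~\ref{lem:design}, with $\delta=0$, gives a mode for each set $\cK$. Use it with probability $\theta_\cK$. Then $\E\,\Pi_i<P_i$ and $\E g(\cA)\ge\sum_\cK\theta_\cK R'_{\cA\cap\cK}=R_\cA$. Theorem~\ref{thm:lower} completes the proof.
\end{IEEEproof}

We turn to three consequences for symmetrical networks.

\subsection{Equal Rates and Arbitrary Relay Power}

\begin{theorem}\label{thm:equal}
For every $\epsilon>0$, there is an $L_1$ such that every symmetrical AWGN MWRC with $L\ge L_1$ and $LP\ge L_1$ satisfies
\begin{align*}
(L-1)C&\ge\min\big\{(L-1)R_\text{UL}-\epsilon,\ \tfrac12\ln(1+P_0)\big\},\\
(L-1)C&\le\min\big\{(L-1)R_\text{UL},\ \tfrac12\ln(1+P_0)\big\}.
\end{align*}
\end{theorem}

\begin{IEEEproof}
The upper bound is Corollary~\ref{cor:upper}. Comparing it with Proposition~\ref{prop:cdf} for large $P_0$ shows that $R_\text{UL}\ge\frac1{2L}\ln(1+LP)$. So $T\triangleq(L-1)R_\text{UL}$ is large when $LP$ is.

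Put $\theta=1-\epsilon/T$. In \eqref{eq:psi} at the equal rate $R_\text{UL}$, multiply the rates and the optimal $\delta$ by $\theta$. We have $\omega(\theta r)\ge\theta\omega(r)$, $\sinh x\ge e^{(1-\theta)x}\sinh(\theta x)$, and $LR_\text{UL}-\delta\ge T$. Hence
\[
\Psi(\theta R_\text{UL},\dotsc,\theta R_\text{UL})\ge\sqrt\theta\,e^\epsilon\ge1+\epsilon/2.
\]
The proof of Corollary~\ref{cor:upper} shows that $\Psi$ is larger at smaller equal rates. Now apply Theorem~\ref{thm:main}.
\end{IEEEproof}

\begin{corollary}\label{cor:law}
Fix $P>0$ and $\epsilon\in(0,1)$. As $L\to\infty$, \eqref{eq:law} holds uniformly in $P_0$. For all large $L$, we have the following:
\begin{enumerate}
\item $C=\frac{\ln(1+P_0)}{2(L-1)}$, if $P_0\le(1-\epsilon)PL\ln L$;
\item $C<\frac{\ln(1+P_0)}{2(L-1)}$, if $P_0\ge(1+\epsilon)PL\ln L$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
For large $L$ we have $P\le P^*(L)$, so $R=R_\text{UL}$ solves \eqref{eq:fb}. We saw that $LR\to\infty$, and $2\sinh(LR)\le L\sqrt P$ gives $R\to0$. So \eqref{eq:fb} yields $e^{2LR}\sim LP\cdot2LR$, and hence $2LR\sim\ln L$. Therefore $e^{2(L-1)R}\sim PL\ln L$, and Theorem~\ref{thm:equal} applies.
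\end{IEEEproof}

\begin{remark}
By \eqref{eq:restricted}, restricted encoders need at least $(1-o(1))\ln L$ times as much user power to reach the capacity with a strong relay. So the power gain from adaptation is unbounded.
\end{remark}

\subsection{Relay Power Proportional to $L$}

In this case, the constants can be given explicitly.

\begin{theorem}\label{thm:scaling}
Consider a symmetrical AWGN MWRC with $L\ge6$ and $LP\ge142$. For every $P_0\le LP$,
\[
C=\frac1{2(L-1)}\ln(1+P_0).
\]
If $(L-1)P<P_0\le LP$, restricted encoders cannot achieve this rate.
\end{theorem}

\begin{IEEEproof}
In Corollary~\ref{cor:lower}, take $K=6$, $e^{2\rho}=1.4$, and $p=LP/26>2e$. Condition \eqref{eq:ring-power} holds because
\[
6+\frac{(1.4^6-1)^2}{0.4\cdot1.4^5}<25.82.
\]
Moreover, $5\cdot1.4^5\,p>26.89\,p>1+26p=1+LP$. So the lower bound meets \eqref{eq:down}. The last claim follows from \eqref{eq:restricted}.
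\end{IEEEproof}

\begin{remark}
The strategies in~\cite{okj} are limited by the uplink when $P_0=LP$. In the range of Theorem~\ref{thm:scaling}, the channel itself is limited by the downlink.
\end{remark}

\subsection{Unlimited Relay Power}

If downlink rate is plentiful, no rounding is needed at the users, and Kramer's rate can be achieved directly. This gives an exact result that also covers small networks and low SNR.

\begin{theorem}\label{thm:infinite}
Consider a symmetrical AWGN MWRC with $L\ge3$ and $P\le P^*(L)$. Then $\lim_{P_0\to\infty}C=R_\text{FB}$.
\end{theorem}

\begin{IEEEproof}
The upper bound is Corollary~\ref{cor:upper}. Fix $0<\rho<R_\text{FB}$, and take $\Omega_i$ and $h_i$ from Corollary~\ref{cor:lower} with $K=L$. By \eqref{eq:fb} and \eqref{eq:ring}, we can arrange that $\nu\|h_i\|^2<P$, where $\nu=1+\Delta^2/12$ and $\Delta>0$ is small.

Modify the protocol of Theorem~\ref{thm:lower} as follows. Take $n=2$, and let user $i$ send $\bs U_i[t]-\hat{\bs U}_i[t]$. The relay outputs the point $M_t$ of $\Delta\mathbb Z^2$ nearest to $\bs Y_0[t]+\bs D[t]$, where $\bs D[t]$ is a public uniform dither. All nodes set
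\[
\bs S[t]=M_t-\bs D[t]+\sum_i\hat{\bs U}_i[t]=\sum_i\bs U_i[t]+\bs Z[t].
\]
The $\bs Z[t]$ are i.i.d.\ with mean zero and covariance $\nu I_2$, and they are independent of the $\bs\Theta_z$.

As before, the average power tends to $\nu\|h_i\|^2$ as $m\to\infty$. For a Gaussian input and a given noise covariance, Gaussian noise minimizes the mutual information. So \eqref{eq:vander} gives $I(V_\cA;M|V_{\cA^c},Q)\ge2m|\cA|\rho-O(1)$. Since $H(M)$ is finite, \eqref{eq:p-down} holds for large $P_0$. By Lemma~\ref{lem:protocol}, every equal rate below $\rho$ is achievable for large $P_0$.
\end{IEEEproof}

\section{Conclusions}\label{sec:conclusion}
For balanced powers and rates, the capacity region of a large AWGN MWRC is described, up to a vanishing gap, by the downlink cut-set bounds and the single uplink inequality $\Psi\ge1$. Rounding a linear feedback code to a lattice gives the users the asymptotic power gain of noiseless feedback at no cost in downlink rate. The exact capacity is thereby known up to the asymptotically largest relay power at which the downlink bound can be tight.

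We have not determined the capacity in the strip $1\le\Psi<1+\epsilon$, and the constant $L_0$ in Theorem~\ref{thm:main} is not explicit. That theorem also does not cover small networks, including the two-way relay channel, or networks with bounded total power or very unequal users.

\appendices

\section{Proof of Lemma~\ref{lem:protocol}}\label{app:protocol}
The conditions are strict, so we may assume that all $R_i>0$.

A \emph{batch} consists of $k$ parallel runs of the protocol, with independent copies of $Q$. User $i$ has a random codebook of $e^{kmnR_i}$ words, each made of $k$ independent copies of $V_i$. Its message selects the private variables for the $k$ runs. Averaged over the codebooks, the runs are i.i.d.

A user who knows all the outputs sees a memoryless MAC from the other users. By \eqref{eq:p-up} and the random coding theorem for the MAC~\cite{ek}, it decodes their messages with error probability tending to zero as $k\to\infty$. For general alphabets, one decodes by thresholds on the information densities, which are integrable because $H(M|Q)<\infty$.

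\subsection{Delivering the Outputs}
We first prove the lemma with \eqref{eq:p-down} replaced by
\begin{equation}
H(M|V_i,Q)<mnC_i\quad\text{for all }i.\label{eq:strong}
\end{equation}
Take $B$ independent batches, and divide time into frames of $kmn$ channel uses. Batch $b$ performs its round $t$ in frame $b+2(t-1)$, using $kn$ channel uses. So each frame holds at most one batch for each value of $t$.

In the following frame, the relay broadcasts the tuple of all outputs produced in this frame. It uses a fresh random Gaussian codebook of power slightly below $P_0$, with one codeword for each possible tuple~\cite{tuncel}.

Consider the ideal system in which all earlier outputs have been delivered correctly. User $i$ knows these outputs, the public variables, and its own private variables. We have
\[
\sum_{t=1}^mH(M_t|M_1,\dotsc,M_{t-1},V_i,Q)=H(M|V_i,Q).
\]
Fix a small $\epsilon>0$. By the law of large numbers, with probability tending to one, the new tuple has conditional probability at least $e^{-k(H(M|V_i,Q)+\epsilon)}$. At most $e^{k(H(M|V_i,Q)+\epsilon)}$ tuples have this property, and their list is independent of the fresh codebook. By \eqref{eq:strong} and the point-to-point random coding theorem, user $i$ identifies the tuple within the list with vanishing error probability.

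The real system agrees with the ideal one until the first error, and the number of frames does not depend on $k$. So all outputs are delivered in time with probability tending to one.

To enforce the power constraints, let a node fall silent whenever its next symbol would exceed its total energy budget. By the law of large numbers, this also has vanishing probability. We can now fix the public variables and codebooks so that the error probability is small. There are fewer than $B+2m$ frames, and letting $B\to\infty$ gives $\bs R\in\cC$.

\subsection{Reducing the Downlink Rate}
Now assume \eqref{eq:p-down}. Regard one whole batch as a new protocol, with $m$ rounds of $kn$ channel uses. Its private variables are the messages $W_i$. Its public variable $Q'$ consists of the codebooks and the copies of $Q$. Its output $M'$ collects the outputs of the $k$ runs. The average powers are unchanged.

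Since $(W_\cL,Q')$ determines the public and private variables of every run,
\begin{align*}
H(M'|W_i,Q')&\le kmn(R_\cL-R_i)+kH(M|V_\cL,Q)\\
&<kmnC_i.
\end{align*}
So the new protocol satisfies \eqref{eq:strong}. For $\cA\subsetneq\cL$, any user outside $\cA$ decodes $W_\cA$ from its own message, $M'$, and $Q'$. Fano's inequality then gives
\[
I(W_\cA;M'|W_{\cA^c},Q')\ge kmnR_\cA-o(k).
\]
For any $\theta<1$ and large $k$, the first part of the proof shows that $\theta\bs R\in\cC$. Hence $\bs R\in\cC$.

\section{Proof of Lemma~\ref{lem:design}}\label{app:design}
Fix $\eta\in(0,\frac12)$ with $(1+\epsilon)(1-\eta)^4>1$. In this appendix, constants depend only on $\kappa$ and $\epsilon$, and $o(1)$ is uniform as $K\to\infty$. We use the inequality $\omega(\theta r)\ge\theta\omega(r)$ for $\theta\in[0,1]$ without comment.

\subsection{Grouping the Users}
Put
\[
\delta'=\max\{\delta-\eta,0\},\quad r_i=\min\{R_i-\delta',1/\eta\},
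\]
and $T=R_\cK-\delta'$. If $\delta'=0$, the $r_i$ are $\kappa$-balanced. Otherwise they lie in $[\eta,1/\eta]$. In both cases their ratios are bounded by a constant, and
\begin{equation}
r_i\ge\frac1{\kappa\sqrt K}\label{eq:rmin}
\end{equation}
for large $K$. Also $\omega(r_i)\ge(1-\eta)\omega(R_i-\delta)$ and $e^{R_\cK-\delta}\ge(1-\eta)e^T$.

Round $P_i$ and $r_i$ down to integer powers of $1-\eta$, obtaining $\tilde P_i$ and $\tilde r_i$. Call the pair $(\tilde P_i,\tilde r_i)$ the \emph{type} of user $i$. The number of types is bounded by a constant. With $b_i=\sqrt{\tilde P_i\,\omega(\tilde r_i)}$, condition \eqref{eq:design} gives
\[
b_\cK\ge(1+\epsilon)(1-\eta)^{5/2}e^T.
\]

Let $\tau=\gamma\tilde r_\cK$ for a small constant $\gamma>0$. By \eqref{eq:rmin}, $\tau$ is at least a positive constant times $\sqrt K$. From the users of each type $(\tilde P,\tilde r)$, form as many disjoint groups of $\lceil\tau/\tilde r\rceil$ users as possible. Each type leaves at most $\tau/\tilde r=O(\gamma K)$ users ungrouped. The $b_i$ have bounded ratios, so we can fix $\gamma$ such that the ungrouped users carry at most a fraction $\eta$ of $b_\cK$.

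There are $J\le1/\gamma$ groups. Let group $j$ have $m_j$ users, with common value $b_{(j)}$ of $b_i$, and define
\begin{equation}
B\triangleq\sum_{j=1}^Jm_jb_{(j)}\ge(1+\epsilon)(1-\eta)^{7/2}e^T.\label{eq:B}
\end{equation}
The weights $c_j\triangleq m_jb_{(j)}/B$ sum to one. Each group contains at least a constant fraction of the users, so $c_j\ge c_0$ for a constant $c_0>0$.

\subsection{Choosing the Interpolation Points}
The $J-1$ homogeneous equations
\begin{equation}
\sum_{j=1}^Jc_j\xi_j^k=0,\qquad1\le k\le J-1,\label{eq:moments}
\end{equation}
in $J$ complex unknowns have a nonzero solution. Normalize it so that $\max_j|\xi_j|=1$.

We claim that the $\xi_j$ are distinct and nonzero. Otherwise the nonzero coordinates take $s$ distinct values, with $1\le s\le J-1$. The first $s$ equations then form a nonsingular Vandermonde system for the total weights of these values. This forces positive weights to vanish, which is impossible.

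For each $J$, the normalized solutions $(c,\xi)$ with all $c_j\ge c_0$ form a compact set. So $\min_j|\xi_j|$ is bounded below by a positive constant.

Put $\zeta_j=e^{-(1-\eta)\tau}\xi_j$, and consider the Lagrange polynomials
\[
q_j(u)=\prod_{l\ne j}\frac{u-\zeta_l}{\zeta_j-\zeta_l}.
\]
By \eqref{eq:moments}, $\sum_lc_lq(\zeta_l)=q(0)$ for every polynomial $q$ of degree less than $J$. Hence $q_j(0)=c_j$, that is, $q_j(u)=c_j\prod_{l\ne j}(1-u/\zeta_l)$. Since all $\zeta_l\to0$,
\begin{equation}
\|q_j\|\le(1+o(1))\,c_j\prod_{l\ne j}|\zeta_l|^{-1}.\label{eq:lagrange}
\end{equation}

Let $d$ be a common multiple of the $m_j$. Assign the $m_j$ roots $a_i$ of $a^{m_j}=\zeta_j$ to the users $i$ of group $j$, and set
\begin{align*}
\Omega_i&=\{z:z^{d/m_j}=a_i\},\\
h_i(z)&=q_j(z^d)\,\frac1{m_j}\sum_{k=1}^{m_j}\big(z^{d/m_j}/a_i\big)^k.
\end{align*}
For ungrouped users, set $\Omega_i=\varnothing$ and $h_i=0$. The sets $\Omega_i$ are disjoint. The factor $q_j(z^d)$ is one at the points of group $j$ and zero at those of the other groups. Within group $j$, the remaining factor is one on $\Omega_i$ and zero on the other sets. So the $h_i$ have the required values.

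For $i$ in group $j$, we have $m_j\rho_i=\ln(1/|\zeta_j|)=(1-\eta)\tau+O(1)$ and $m_j\tilde r_i=\tau+O(1)$. Therefore
\begin{equation}
\rho_i=(1-\eta+o(1))\,\tilde r_i,\qquad e^{\rho_\cK}=\prod_{l=1}^J|\zeta_l|^{-1}.\label{eq:rho}
\end{equation}
Finally, define $p$ by $Kp=e^{2(T-\rho_\cK)}$.

\subsection{Checking the Powers}
The exponents in $q_j(z^d)$ are multiples of $d$, and those in the other factor of $h_i$ lie in $(0,d]$. So the norms of the two factors multiply. By \eqref{eq:lagrange} and \eqref{eq:rho},
\[
\|h_i\|^2=\|q_j\|^2\,\frac{|\zeta_j|^{-2}-1}{m_j^2\,\omega(\rho_i)}
\le(1+o(1))\,\frac{c_j^2\,e^{2\rho_\cK}}{m_j^2\,\omega(\rho_i)}.
\]
Substituting $c_j^2/m_j^2=\tilde P_i\,\omega(\tilde r_i)/B^2$ and using \eqref{eq:B} and \eqref{eq:rho}, we get
\[
Kp\,\|h_i\|^2\le\frac{(1+o(1))P_i}{(1+\epsilon)^2(1-\eta)^8}.
\]
Next, $e^T\le B\le K\sqrt{\kappa P_i}$ for every $i$, and $\rho_\cK\ge(1-\eta)\tau$. So $p\le\kappa Ke^{-2\rho_\cK}P_i=o(P_i)$. By the choice of $\eta$, $\Pi_i<P_i$ for all users when $K$ is large.

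\subsection{Checking the Rates}
By \eqref{eq:rmin} and \eqref{eq:rho}, for large $K$ every user satisfies
\begin{equation}
R_i-\delta'-\rho_i\ge\frac{\eta r_i}2\ge\frac{\eta}{2\kappa\sqrt K}\ge\frac{\ln K}{2(K-1)}.\label{eq:slack}
\end{equation}
Summing over $i$ gives $\frac12\ln(Kp)=T-\rho_\cK\ge\eta\sqrt K/(2\kappa)$. So $p>2e$, and we have constructed a mode.

Let $\cA\subseteq\cK$ be nonempty, and put $s=K-|\cA|$. The function $\ln\frac K{K-s}$ is convex in $s$ on $[0,K-1]$, so it is at most $\frac{s\ln K}{K-1}$. By \eqref{eq:slack},
\begin{align*}
g(\cA)&=T-\rho_{\cK\setminus\cA}-\frac12\ln\frac K{K-s}\\
&\ge T-\sum_{i\in\cK\setminus\cA}(R_i-\delta')=R_\cA+(s-1)\delta'.
\end{align*}
This is at least $R_\cA$ if $s\ge1$. If $\delta=0$, then $\delta'=0$, and the same holds for $s=0$. This proves the lemma.

\end{document}
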